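# Maximum efficiency of the spin-orbit and Zeeman-coupled condensate heat engine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the efficiency limit of the quantum Stirling cycle whose working medium is a Bose-Einstein condensate with spin-orbit coupling $\alpha$ and Zeeman splitting $\Delta$. The efficiency never exceeds $1-\Delta/4\alpha^2$ for $\Delta\le2\alpha^2$, or $\alpha^2/\Delta$ otherwise. This ceiling is sharp for every nonattractive interaction, also beyond mean field. For the ideal condensate we obtain all critical couplings in closed form at every field. For fixed piston positions and any interaction, the global maximum over $\alpha$ is $1-\mathcal C\Delta+o(\Delta)$ in weak fields, with an explicit $\mathcal C$. The first critical coupling optimizes the weak-field ideal engine only up to a compression ratio between $2$ and $9/4$.

***Introduction*** Ultracold atoms offer unusual control over the working medium of a quantum heat engine [1]. Engines have been built with single atoms in an ultracold bath [2], with a paired Fermi gas [3] and with a Bose-Einstein condensate (BEC) [4]. Other condensate cycles have been analyzed theoretically [5,6].

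Synthetic spin-orbit coupling (SOC) [7] allows a Zeeman field to change the pressure of a BEC. Li, Sherman and Ruschhaupt [8] turned this effect into a Stirling cycle. They calculated its efficiency to second order in the SOC for the ideal gas, and numerically otherwise. They identified a critical coupling, restricted the analysis to couplings below it, and argued that the efficiency peaks nearby. To our knowledge the optimization has not been taken further. The single-particle Hamiltonian also describes a nanowire quantum dot, for which the first-order Zeeman splitting [9,10] and transcendental equations for the levels [11,12] are known.

Here we optimize the cycle without restricting the SOC. We first derive a sharp ceiling on efficiency and work at every field, Eq. (20). For the ideal gas we find the exact critical couplings, Eq. (18), and the best efficiency they allow in a finite vessel, Eq. (22). Finally, we maximize over the SOC at fixed piston positions, in weak fields for any interaction, Eq. (24), and in strong fields for the ideal gas, Eq. (26).

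***Model of the heat engine: Working medium*** We use the model and dimensionless units of Ref. [8]. The normalized spinor $\Psi$ vanishes at the walls $x=\pm a$, and the energy $E(a,\Delta)$ is the minimum of

$$\int_{-a}^{a}\Big[\Psi^\dagger h(\hat p)\Psi+\frac g2|\Psi|^4\Big]dx,\qquad h(k)=\frac{k^2}{2}+\alpha k\sigma_x+\frac\Delta2\sigma_z. \tag{1}$$

We take $\alpha>0$ and write $L=2a$ and $q=\pi/L$. The pressure is $P=-\partial E/\partial L$.

The standard rotation $\Psi=e^{-i\alpha x\sigma_x}\Phi$ [13] turns Eq. (1) into

$$\mathcal E_0[\Phi]-\frac{\alpha^2}{2}+\frac\Delta2\langle\Phi,B\Phi\rangle,\qquad B=\sigma_z\cos2\alpha x+\sigma_y\sin2\alpha x, \tag{2}$$

where $\mathcal E_0=\frac12\int(|\Phi'|^2+g|\Phi|^4)dx$. Since $|\Phi'|\ge\big||\Phi|'\big|$, the minimizers of $\mathcal E_0$ are $\phi\chi$. Here $\chi$ is a constant unit spinor and $\phi>0$ is the spinless ground state, with energy $e(a)$ and chemical potential $\mu$.

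For $g\neq0$, the positive solutions of the spinless equation are Jacobi functions of parameter $m\in(0,1)$ [14]:

$$\begin{aligned}g>0:&\quad\phi\propto\mathrm{sn}\,[\mathsf K(x+a)/a],& ga&=2\mathsf K(\mathsf K-\mathsf E),\\ g<0:&\quad\phi\propto\mathrm{cn}\,[\mathsf Kx/a],&|g|a&=2\mathsf K[\mathsf E-(1-m)\mathsf K].\end{aligned} \tag{3}$$

$\mathsf K$ and $\mathsf E$ are the complete elliptic integrals, and the right column is the normalization condition. Both right-hand sides have positive derivative in $m$, so $\phi$ is unique and even.

***Model of the heat engine: Stirling cycle*** The vessel expands from $a_1$ to $a_2=ra_1$ at zero field. The medium is then magnetized to a splitting $\Delta>0$, compressed, and demagnetized. As in the efficiency analysis of Ref. [8], the field distributions are sharp and the medium stays in its ground state. The heat exchanged at half width $a$ is $Q(a)=E(a,0)-E(a,\Delta)$. With subscripts 1 and 2 referring to the two piston positions, the work and efficiency are

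$$\mathcal A=Q_1-Q_2,\qquad\eta=1-Q_2/Q_1. \tag{4}$$

By Eq. (2),

$$Q=\max_\Phi\Big\{-\frac\Delta2\langle\Phi,B\Phi\rangle-\big(\mathcal E_0[\Phi]-e\big)\Big\}. \tag{5}$$

***Bounds on the ground state energy*** Since $\|B\|=1$, we have $Q\le\Delta/2$. The trial states $\phi\chi$ with $\sigma_z\chi=\pm\chi$ give $Q\ge\Delta|F|/2$, where

$$F(\alpha)=\int\phi^2\cos2\alpha x\,dx\ \ge\ 1-2\alpha^2a^2$$

is the form factor of the density.

Next, let $\epsilon_0$ be the bottom of the bulk spectrum, with $h(k_0)\chi_0=\epsilon_0\chi_0$. This defines the plane-wave state of Ref. [15]. Because $\phi$ is real, $\Psi=\phi e^{ik_0x}\chi_0$ has energy exactly $e+\epsilon_0$. Hence $Q$ is at least

$$Q_\infty=-\frac{\alpha^2}{2}-\epsilon_0=\begin{cases}\Delta^2/8\alpha^2,&\Delta\le2\alpha^2,\\(\Delta-\alpha^2)/2,&\Delta\ge2\alpha^2.\end{cases} \tag{6}$$

This trial state solves the Gross-Pitaevskii equation only if $(k_0+\alpha\sigma_x)\chi_0=0$. That would make $\chi_0$ an eigenvector of both $\sigma_x$ and $\sigma_z$, so the inequality is strict. Thus, for every $g$,

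$$Q_\infty<Q\le\frac\Delta2,\qquad Q\ge\frac\Delta2|F|. \tag{7}$$

For $g\ge0$, the Cauchy-Schwarz inequality gives $E(a,\Delta)\ge\epsilon_0+g/4a$, and the trial function $\cos qx$ gives $e\le q^2/2+3g/8a$. Therefore

$$Q\le Q_\infty+\frac{\pi^2}{8a^2}+\frac{g}{8a}. \tag{8}$$

***Perturbation theory for the ground state energy*** To optimize over $\alpha$ we need an expansion in $\Delta$ that is uniform in $\alpha$. Define the Dirichlet operators

$$\mathcal L_-=-\tfrac12\partial_x^2+g\phi^2-\mu,\qquad\mathcal L_+=\mathcal L_-+2g\phi^2.$$

Both are strictly positive on the space $\phi^\perp$ of functions orthogonal to $\phi$. For $\mathcal L_-$ this holds because $\phi$ is its nodeless zero mode. For $g\ge0$ we have $\mathcal L_+\ge\mathcal L_-$.

For $g<0$ we adapt a standard argument [16]. Minimality gives $\mathcal L_+\ge0$ on $\phi^\perp$, and a null vector $w\perp\phi$ would satisfy $\mathcal L_+w=\beta\phi$. Along the unnormalized family (3) at fixed $g$, we have $\mathcal L_+\partial_m\phi=(\partial_m\mu)\phi$ and $\langle\phi,\partial_m\phi\rangle>0$. Pairing with $\partial_m\phi$ therefore gives $\beta=0$. Now apply Green's identity to $w$ and each of the relations $\mathcal L_+\phi'=0$ and $\mathcal L_+(\phi+x\phi')=2\mu\phi$. This gives $w'(a)\phi'(a)\mp w'(-a)\phi'(-a)=0$. Hence $w'(a)=0$, and so $w=0$.

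Write $\Phi=(1-\|\xi\|^2)^{1/2}\phi\chi+\xi$ with $\int\phi\,\xi\,dx=0$. Decompose $\xi=(w_1+iw_2)\chi+w_3\chi^\perp$ with $w_{1,2}$ real, and let $\|\xi\|_1$ be the $H^1$ norm. Then

$$\begin{aligned}\mathcal E_0-e&=\langle\xi,\mathcal L_-\xi\rangle+\frac g2\int(|\Phi|^2-\phi^2)^2dx\\&=\langle w_1,\mathcal L_+w_1\rangle+\sum_{j=2,3}\langle w_j,\mathcal L_-w_j\rangle+O(\|\xi\|_1^3).\end{aligned} \tag{9}$$

A maximizer of Eq. (5) has $\mathcal E_0-e\le\Delta/2$. Minimizing sequences of $\mathcal E_0$ are compact in $H^1$, so $\|\xi\|_1\to0$ as $\Delta\to0$, uniformly in $\alpha$. Equation (9) then gives $\mathcal E_0-e\ge C_0\|\xi\|_1^2$ with $C_0>0$.

With $\boldsymbol\nu=\chi^\dagger\boldsymbol\sigma\chi$, the Zeeman term is

$$\langle\Phi,B\Phi\rangle=F\nu_z+2\,\mathrm{Re}\langle B\phi\chi,\xi\rangle+O(\|\xi\|^2).$$

Integration by parts bounds the linear term by $C\|\xi\|_1/(1+\alpha)$. For small $\Delta$ it follows that

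$$0\le Q-\frac\Delta2|F|\le\frac{C\Delta\|\xi\|_1}{1+\alpha}-\frac{C_0}{2}\|\xi\|_1^2.$$

Hence $\|\xi\|_1=O(\Delta)$ and, uniformly in $\alpha$,

$$Q=\frac\Delta2|F|+O\!\left(\frac{\Delta^2}{(1+\alpha)^2}\right). \tag{10}$$

At the zeros of $F$ we need the next order. Let $\phi_c$ and $\phi_s$ be the projections of $\phi\cos2\alpha x$ and $\phi\sin2\alpha x$ on $\phi^\perp$. For $j=c,s$ put $S_j=\langle\phi_j,\mathcal L_-^{-1}\phi_j\rangle$ and $D_j=\langle\phi_j,\mathcal L_+^{-1}\phi_j\rangle$, inverting the operators compressed to $\phi^\perp$.

The component of $B\chi$ along $\chi$ is $\nu_z\cos2\alpha x+\nu_y\sin2\alpha x$, and it couples to $w_1$. In the transverse component, which couples to $w_3$, the cosine and sine have coefficients of squared modulus $1-\nu_z^2$ and $1-\nu_y^2$. Cross terms vanish by parity. Completing the squares gives

$$Q=\max_{|\boldsymbol\nu|=1}\Big\{-\frac\Delta2F\nu_z+\frac{\Delta^2}{4}\big[S_c+S_s+(D_c-S_c)\nu_z^2+(D_s-S_s)\nu_y^2\big]\Big\}+O(\Delta^3). \tag{11}$$

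The square bracket is even in $\boldsymbol\nu$, so

$$Q\ge\Gamma\Delta^2-O(\Delta^3),\qquad\Gamma=\tfrac14\max\{S_c+S_s,\ D_c+S_s,\ S_c+D_s\}, \tag{12}$$

with equality up to $O(\Delta^3)$ when $F=0$. For $g\ge0$ we have $D_j\le S_j$. At a zero of $F$, the identity $\mathcal L_-(\phi y)=-(\phi^2y')'/2\phi$ then gives

$$\Gamma=\frac12\int_{-a}^{a}\frac{dx}{\phi(x)^2}\left|\int_{-a}^{x}\phi(x')^2e^{2i\alpha x'}dx'\right|^2 .$$

The zeros of $F$ can be located analytically. The Fourier series of $\mathrm{sn}^2$ [17] gives

$$\phi^2=\frac1L\sum_{j\ge1}\omega_j\Big[1-\cos\frac{j\pi(x+a)}{a}\Big],\qquad\omega_j\propto\frac{(\mathrm{sgn}\,g)^{j-1}j}{\sinh j\tau}.$$

Here $\sum\omega_j=1$, and $\tau=\pi\mathsf K(1-m)/\mathsf K(m)$ decreases with $|g|$. With $z=\alpha/q$,

$$F=\frac{\sin\pi z}{\pi z}\sum_{j\ge1}\frac{\omega_j\,j^2}{j^2-z^2}. \tag{13}$$

For $g=0$ only $j=1$ contributes. This gives the known form factor [9,10]

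$$F_0(z)=\frac{\sin\pi z}{\pi z(1-z^2)}=\prod_{j\ge2}\Big(1-\frac{z^2}{j^2}\Big).$$

For $g\neq0$, $F=(-1)^{j-1}\omega_j/2\ne0$ at $z=j$.

For $g>0$, the sum in Eq. (13) is positive on $[0,1)$ and increases from $-\infty$ to $+\infty$ between consecutive poles. There is therefore exactly one zero in each interval $(n-1,n)$, $n\ge2$. At such a zero the $\tau$ derivative of the sum equals

$$-\sum_j\omega_jj^2\,\frac{j\coth j\tau-z\coth z\tau}{j^2-z^2}<0,$$

so every zero decreases strictly with $g$.

For $g<0$, the terms with $j>z$ alternate in sign and decrease in modulus. The sum is thus positive on $[0,1)$ and negative on $(1,2)$, and $F>0$ for $0\le z\le2$. The first zero therefore lies below $\alpha=\pi/a$ for repulsion and above it for attraction. This establishes, in weak fields, the ordering of critical couplings observed numerically in Ref. [8].

***Energy and pressure of the ideal condensate*** We now set $g=0$, allow any $\Delta$, and measure $x$ from the left wall. For a trial energy $E$, let $k_{1,2}^2$ be the roots of

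$$(k^2-2E)^2-4\alpha^2k^2-\Delta^2=0.$$

They are real and distinct for $E>\epsilon_0$. The matrix solution of $h(\hat p)Y=EY$ with $Y(0)=0$ and $Y'(0)=1$ is

$$Y=f''+2Ef-2i\alpha f'\sigma_x+\Delta f\sigma_z,\qquad f=\frac{k_2^{-1}\sin k_2x-k_1^{-1}\sin k_1x}{k_1^2-k_2^2}. \tag{14}$$

The energy $E$ is a level of a vessel of length $x$ exactly when $\det Y(x)=0$. It is doubly degenerate exactly when $Y(x)=0$.

We parametrize the range $\epsilon_0<E<-\Delta/2$ by $s\in(\Delta/2,\alpha^2)$:

$$E_s=-\frac{s+t}{2},\qquad t=\frac{\Delta^2}{4s},\qquad\kappa^2=\alpha^2-s,\qquad\lambda^2=\alpha^2-t. \tag{15}$$

Then $E_s$ decreases with $s$, and $k_{1,2}=\lambda\pm\kappa$. With $u=\kappa^{-1}\sin\kappa x$ and $v=\lambda^{-1}\sin\lambda x$,

$$f=\frac{u'v-uv'}{2(s-t)},\qquad f'=\frac{uv}{2},\qquad f''+2Ef=\frac{suv'-tu'v}{s-t}.$$

Using $u'^2=1-\kappa^2u^2$ and $v'^2=1-\lambda^2v^2$, we obtain

$$\det Y=(f''+2Ef)^2+4\alpha^2f'^2-\Delta^2f^2=\frac{su^2-tv^2}{s-t}. \tag{16}$$

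The condition $\det Y=0$ rewrites the secular equation of Ref. [12] in a form that allows us to identify the ground state.

Suppose $\alpha^2-q^2>\Delta/2$, and choose $\kappa=q$. Then $u(L)=0$, while $\det Y>0$ for small $x$. If $\lambda/q$ is not an integer, then $\det Y(L)<0$, so $E_s$ is a level of a shorter vessel. The ground energy decreases strictly and continuously from $+\infty$ as the vessel lengthens, so $E(a,\Delta)<E_s$.

If instead $\lambda=nq$, the inequality $|\sin n\theta|\le n|\sin\theta|$ gives $|v|\le|u|$. Hence $\det Y\ge u^2>0$ on $(0,L)$, and no shorter vessel has the level $E_s$. Since $Y(L)=0$, $E_s$ is the ground energy and it is doubly degenerate.

As $E(a,0)=(q^2-\alpha^2)/2$, we have shown that

$$Q\ge\frac{\Delta^2}{8(\alpha^2-q^2)}\qquad\text{for }\alpha^2-q^2>\frac\Delta2. \tag{17}$$

Equality holds exactly when $(\alpha^2-q^2)(\alpha^2-n^2q^2)=\Delta^2/4$, that is, at

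$$\boxed{\alpha_{c,n}^2=\frac{(n^2+1)q^2+\sqrt{(n^2-1)^2q^4+\Delta^2}}{2},\qquad n=2,3,\dots} \tag{18}$$

At these couplings $Q=\rho_n\Delta/4$, where $\rho_n=\Delta/[2(\alpha_{c,n}^2-q^2)]<1$.

The ground level has no other degeneracies. Indeed, $Y(L)=0$ means $f=f'=f''=0$ at $x=L$. This forces $k_{1,2}=j_{1,2}q$, with distinct positive integers $j_{1,2}$ of equal parity. Then $4E^2-\Delta^2=k_1^2k_2^2>0$. If $E>\Delta/2$, one root lies on the upper band and $E>q^2/2$. This is excluded by the trial bound $E\le(q^2-\Delta)/2$. Thus $E=E_s$, with $\kappa$ and $\lambda$ positive integer multiples of $q$. A value $\kappa>q$ would violate Eq. (17), so $\kappa=q$.

The pressure can therefore jump only at $\alpha_{c,n}$. The two branches that cross there obey $u=\pm\sqrt{t/s}\,v$ at $x=L$. Differentiating at the crossing gives

$$d\ln(\kappa L)=\pm\rho_n\,d\ln(\lambda L).$$

Equation (15) gives $d\ln\lambda=-(\rho_n/n)^2d\ln\kappa$ and $dE=(1-\rho_n^2)q^2d\ln\kappa$. Combining these relations,

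$$\frac{P(a,\Delta)}{P(a,0)}=\frac{(1-\rho_n^2)(1\mp\rho_n)}{1\pm\rho_n^3/n^2}. \tag{19}$$

The ground state follows the lower branch, so the upper signs apply just below $\alpha_{c,n}$ and the lower signs just above it.

The critical coupling of Ref. [8] is the first jump point, $\alpha_{c,2}$ evaluated at $a_2$. For $a_2=2$ and $\Delta=1$, Eq. (18) gives $1.61$, in agreement with the numerical value $1.6$ found there. By Eq. (19), this jump reverses the sign of $P(a,\Delta)-P(a,0)$ exactly when $\rho_2<2/3$, or $\Delta<9\pi^2/5a^2$.

***Work, heat and efficiency: The ceiling*** Equations (4) and (7) give, for every $g$ and all piston positions,

$$\boxed{\eta<\eta_*=\begin{cases}1-\Delta/4\alpha^2,&\Delta\le2\alpha^2,\\ \alpha^2/\Delta,&\Delta\ge2\alpha^2,\end{cases}\qquad\mathcal A<\frac\Delta2\eta_*.} \tag{20}$$

For $g\ge0$ both bounds are sharp, and the same cycles approach both. Indeed, Eqs. (7) and (8) imply

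$$\eta\ge\frac{2\mathcal A}{\Delta}\ge\eta_*-2\alpha^2a_1^2-\frac{\pi^2}{4\Delta a_2^2}-\frac{g}{4\Delta a_2} \tag{21}$$

whenever the right side is positive. This tends to $\eta_*$ as $a_1\to0$ and $a_2\to\infty$.

For $g<0$ the supremum over piston positions is strictly below $\eta_*$. The function $Q(a)$ is continuous, exceeds $Q_\infty$, and tends to $\Delta/2$ as $a\to0$. As $a\to\infty$ it tends to its value on the whole line, because compactly supported states are dense. There $\phi$ is a bright soliton, and the argument for strictness in Eq. (7) still applies. Hence $\inf_aQ(a)>Q_\infty$.

The ceiling does not depend on mean-field theory. Consider $N$ bosons with Hamiltonian

$$\sum_jh(\hat p_j)+g_N\sum_{i<j}\delta(x_i-x_j),\qquad g_N\ge0.$$

Let $\phi_N\ge0$ and $e_N$ be the spinless ground state and energy. Rotating each spin gives $E(a,0)=e_N-N\alpha^2/2$ as before. The states $\phi_N\prod_je^{ik_0x_j}\chi_0$ and, in the rotated frame, $\phi_N\chi^{\otimes N}$ give

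$$\max\Big\{Q_\infty,\ \frac\Delta2(1-2\alpha^2a^2)\Big\}\le\frac QN\le\min\Big\{\frac\Delta2,\ Q_\infty+\frac{e_N}{N}\Big\}.$$

The last bound uses $E(a,\Delta)\ge N\epsilon_0$. The hard-core value [18] bounds $e_N\le\frac12q^2\sum_{j\le N}j^2$, which vanishes as $a\to\infty$. So $\eta_*$ and $\eta_*\Delta/2$ are the exact suprema of the efficiency and of the work per atom, for every $N$ and $g_N$.

For $g=0$ the limit is also exactly solvable in a finite vessel. We first note that $Q\ge\Delta/4$ whenever $\alpha^2-q^2\le\Delta/2$. For $\alpha\le q$ this follows from $F_0\ge1/2$. For $\alpha>q$, Eq. (17) gives $Q/\Delta\ge1/4$ at $\Delta=2(\alpha^2-q^2)$. Moreover $Q/\Delta$ is nondecreasing in $\Delta$, since Eq. (5) is convex in $\Delta$ and vanishes at $\Delta=0$.

Together with Eq. (17), this shows that at every field

$$\sup\big\{\eta:\ a_1<a_2\le a,\ \alpha\le\alpha_{c,n}(a)\big\}=1-\frac{\rho_n}{2}. \tag{22}$$

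The supremum is approached at $a_2=a$ and $\alpha=\alpha_{c,n}$ as $a_1\to0$. At finite $a_1$, the critical cycle obeys

$$1-\frac{\rho_n}{2|F_1|}\le\eta\le1-\frac{\rho_n}{2}. \tag{23}$$

For example, take $a_2=2$ and $\Delta=1$. No cycle with $\alpha\le\alpha_{c,2}$ reaches $\eta=0.874$, whatever the value of $a_1$. The cycle with $n=8$ and $a_1=1/4$ has $\eta>0.987$.

***Work, heat and efficiency: The optimal coupling*** We now fix $a_1<a_2$ and any real $g$. At fixed $\alpha$ with $F_1\ne0$, Eq. (10) gives $\eta\to1-|F_2/F_1|$ as $\Delta\to0$. For $g=0$, the $\alpha^2$ term of this expression is the weak-field formula of Ref. [8].

Call a positive zero of $F_2$ admissible if $F_1\ne0$ there. We show that

$$\boxed{\max_{\alpha>0}\eta=1-\mathcal C\Delta+o(\Delta),\qquad\mathcal C=\min_{\text{admissible zeros}}\frac{2\Gamma_2}{|F_1|},} \tag{24}$$

and that the maximizing couplings approach zeros that attain this minimum.

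First, $\mathcal C$ is well defined. Integration by parts gives

$$F=-\frac{\phi'(a)^2\sin2\alpha a}{2\alpha^3}+O(\alpha^{-4}).$$

So $F_2$ has a zero within $o(1)$ of $jq_2$ for every large integer $j$. If none of these were admissible, we would have $\sin(j\pi/r)\to0$, which is impossible for $r>1$. Equations (7) and (12) give $\Gamma_2\ge1/8\alpha^2$ at every zero, so $\Gamma_2/|F_1|\to\infty$ along the admissible ones. Since $F_2$ is analytic, its zeros are discrete and the minimum is attained.

At a minimizing zero, Eqs. (10) and (12) give $Q_2/Q_1=\mathcal C\Delta+O(\Delta^2)$. Conversely, consider any couplings $\alpha(\Delta)$ with $Q_2/Q_1\le(\mathcal C+1)\Delta$. Equation (7) gives $F_2=O(\Delta)$, which keeps $\alpha$ away from zero. It also gives

$$Q_1\ge\frac{Q_\infty}{(\mathcal C+1)\Delta}=\frac{\Delta}{8(\mathcal C+1)\alpha^2}.$$

By the uniform estimate (10), $\alpha^2|F_1|$ is then bounded away from zero. Since $F_1=O(\alpha^{-3})$, $\alpha$ stays bounded, and each of its limit points is an admissible zero. Near such a point, Eqs. (10) and (12) give $Q_2/Q_1\ge[2\Gamma_2/|F_1|-o(1)]\Delta$. This proves Eq. (24).

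For $g=0$ the zeros are $nq_2$, $n\geq2$. Since $\alpha_{c,n}=nq_2+O(\Delta^2)$, comparing Eq. (11) with the equality case of Eq. (17) gives $\Gamma_2=1/[8(n^2-1)q_2^2]$. Therefore

$$\mathcal C=\frac{a_2^2}{\pi^2\max_{n\ge2}M_n},\qquad M_n=(n^2-1)\,|F_0(n/r)|. \tag{25}$$

For all sufficiently small $\Delta$, the maximum lies *exactly* at one of the couplings (18). To see this, note that the two-dimensional ground space at $\alpha_{c,n}$ contains states within $O(\Delta)$ of $\phi\chi$ for both $\nu_z=+1$ and $\nu_z=-1$. Use them in Eq. (5) at nearby $\alpha$. The zeros of $F_0$ are simple, so in a fixed neighborhood

$$Q_2(\alpha)\ge Q_2(\alpha_{c,n})+C'\Delta|\alpha-\alpha_{c,n}|,\qquad C'>0.$$

Equation (5) also shows that $Q_1$ changes by at most $\Delta a_1|\alpha-\alpha_{c,n}|$. Since $Q_2(\alpha_{c,n})=O(\Delta^2)$ while $Q_1$ is of order $\Delta$, the ratio $Q_2/Q_1$ is smallest at $\alpha_{c,n}$.

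It remains to decide which $n$ is best. Put $\theta=\pi/r$ and $\gamma_n=(n^2-1)/|n^2-r^2|$, so that

$$M_n=\frac{r^3}{\pi}\,\gamma_n\frac{|\sin n\theta|}{n},$$

with a limit understood at $n=r$. For $1<r\le9/4$ and $n\ge4$ we have $\gamma_2>\gamma_3>\gamma_n$. Writing $n=2j+3l$ with $j,l\ge0$ gives $|\sin n\theta|\le j|\sin2\theta|+l|\sin3\theta|$. Hence $M_n<\max(M_2,M_3)$ in this range.

For $r\le3/2$ we have $\pi-\theta\le\pi/3$, so $|\sin3\theta|/3<|\sin2\theta|/2$ and $M_3<M_2$. For $r>3/2$, the ratio

$$\frac{M_3}{M_2}=\frac83\prod_{j\ge2}\frac{j^2r^2-9}{j^2r^2-4}$$

increases strictly with $r$. It equals $128/(45\pi)<1$ at $r=2$, and $\frac{272}{567}\sin\frac\pi3/\sin\frac\pi9>1$ at $r=9/4$. It therefore crosses one at a unique $r_*\in(2,9/4)$.

Thus, in weak fields, the first critical coupling is the global optimum for $r<r_*$ and is not for $r>r_*$. The ratio $r=2$ used in Ref. [8] lies just below the threshold, and there $\mathcal C=2a_2^2/3\pi^2$. For $r\ge3$, the choice $n=\lfloor r\rfloor$ has $M_n\ge(n^2-1)/2$, whereas $M_2<3$. The loss $1-\eta$ is then smaller than at the first critical coupling by a factor of at least $(\lfloor r\rfloor^2-1)/6$.

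Finally, consider strong fields at $g=0$. Let $W_e=(q_1^2-q_2^2)/2$ be the expansion work, so that $\mathcal A<W_e$. Then

$$\max_{\alpha>0}\eta=\frac{4W_e}{\Delta}\,[1+o(1)],\qquad\Delta\to\infty. \tag{26}$$

For the lower bound, take $\alpha=\alpha_{c,2}(a_1)$. Equation (15) gives $E(a_1,\Delta)-\epsilon_0=2q_1^4/\alpha^2<4q_1^4/\Delta$, which bounds the cost of compression. Hence $\mathcal A>W_e-4q_1^4/\Delta$, while $Q_1<\Delta/4$.

For the upper bound, fix $\varepsilon>0$. If $\alpha^2\le(1+\varepsilon)\Delta/2$, then $Q_1>\Delta/[4(1+\varepsilon)]$ and $\eta<4(1+\varepsilon)W_e/\Delta$. Otherwise, for large $\Delta$, Eq. (17) shows that the ground level at $a_1$ is some $E_s$ with $\kappa\le q_1$ and $\lambda^2>\varepsilon\Delta/2$. Equation (16) and the bound $\sin X\ge X(1-X/\pi)$ on $[0,\pi]$ give

$$1-\frac{\kappa}{q_1}\le\frac{\Delta}{2s\lambda L_1},$$

and therefore

$$Q_1=\frac{q_1^2-\kappa^2}{2}+\frac{\Delta^2}{8s}=\frac{\Delta^2}{8s}\big[1+O(\Delta^{-3/2})\big].$$

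Using $s\ge\alpha^2-q_1^2$ and Eq. (17) for $Q_2$, we obtain

$$\eta\le\frac{2W_e}{\alpha^2-q_2^2}+O(\Delta^{-3/2})\le\frac{4W_e}{\Delta}+O(\Delta^{-3/2}).$$

Letting $\varepsilon\to0$ proves Eq. (26).

***Discussion and conclusions*** In physical units, with atomic mass $M$ and recoil energy $E_R=M\alpha^2/2\hbar^2$, the ceiling (20) reads $1-\hbar\Delta/8E_R$ for $\hbar\Delta\le4E_R$. It depends only on the ratio of Zeeman to recoil energy, and it exceeds $1/2$ exactly when the lower band has two minima.

Heat is used here in the sense of Ref. [8], as energy exchanged with the magnetized and demagnetized sources. The cost of maintaining these sources is not counted, so efficiencies near one do not conflict with Carnot's bound. The strokes are quasistatic. Above the first critical coupling the ideal gas passes through level crossings during compression, and the model assumes that it remains in its ground state there.

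In summary, we have found the sharp efficiency and work limits of the engine at every field, and the exact critical couplings of the ideal condensate. The link between the first critical coupling and maximum efficiency proposed in Ref. [8] holds for the weak-field ideal engine at small compression ratios. At larger ratios, higher critical couplings perform better. Two questions remain open: the critical couplings of the interacting gas at finite field, and the global maximum at fixed piston positions outside the regimes of Eqs. (24) and (26).
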